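# Nonsingular cosmology with cubic Galileons: avoiding the "no-go" in Einstein gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

Geodesically complete flat cosmologies are known to be unstable in the cubic Galileon theory, for any number of homogeneous fields. We show that this conclusion fails when the fields carry constant spatial gradients. With a clock $\phi=t$, three fields $\chi^i=x^i$ and one cubic Galileon coupling, every smooth flat expansion history can be realized without ghosts, gradient instabilities or superluminal modes. The field equations are of second order, the Planck mass is constant, and no $R^{(3)}\delta g^{00}$ operator is used. The result holds with minimally coupled matter and on nearby backgrounds without symmetry. We give a Genesis-inflation solution in closed form. Its Genesis phase damps both volume and shear perturbations, and its primordial spectra are $O(k^3)$ on large scales.

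## I. Introduction

An inflating spacetime is incomplete to the past [1]. It can be completed by an earlier bounce, or by a Genesis phase emerging from Minkowski space [2,3]. In a flat universe both options violate the Null Energy Condition (NEC).

The cubic Galileon can violate the NEC stably for a while, but not along a complete history [4]. This "no-go" theorem extends to Horndeski theory [5] and to multi-Galileons [6,7]. For Einstein gravity with any number of cubic Galileons $\phi^I(t)$, gradient stability requires [7]

$$
H\gamma-\gamma^2-\dot\gamma>0,\qquad\text{that is,}\qquad \frac1a\frac{d}{dt}\Big(\frac a\gamma\Big)>1 , \tag{1}
$$

where $\gamma$ is the coefficient of the lapse perturbation in the momentum constraint. No smooth $\gamma$ satisfies (1) for all $t$ if $\int a\,dt$ diverges at both ends.

The standard cure is the operator $R^{(3)}\delta g^{00}$ [8,9]. Cai, Li, Qiu and Piao [10] used it to construct a stable Genesis-inflation model with $\gamma>0$ throughout and a $k^2$ cutoff of the spectrum. Covariant [11] and subluminal [12] models followed. They have higher-order field equations. They also become superluminal when a rolling canonical scalar is added [13], except in a special class of degenerate theories [14].

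Other constructions let the effective Planck mass vanish [5,15], add torsion [16], or use minimally modified gravity [17]; see [18] for a review. Recently Nilsson [19], using a mechanism found in [20], obtained a complete stable bounce in Einstein gravity from a generalized Proca field. To our knowledge, no complete stable solution with nondegenerate perturbations and constant Planck mass is known among the scalar Lagrangians for which the no-go was proved.

In this paper we construct such solutions, for every scale factor. We keep the Lagrangians of [7] and an exactly flat FLRW metric, but put three of the fields in the configuration of a solid [21]. Solid configurations of multi-Galileons were considered in [22] in connection with inflation. Here a cubic coupling between the solid and a clock adds a term to (1) that removes the obstruction (Sec. II). We then build an exact Genesis-inflation model (Sec. III) and state what remains of the restriction on $\gamma$ (Sec. IV).

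We use $M_p=1$ and signature $(-,+,+,+)$. As in the no-go theorems, "stable" means free of ghosts and gradient instabilities at short wavelengths.

## II. The "no-go" and its avoidance with spatial gradients

### A. The model

The action is

$$
S=\int d^4x\sqrt{-g}\Big[\frac R2+P(\phi,X)-\frac{f_1(\phi)}2B+\frac{f_2(\phi)}2Y^iY^i+L_3\Big]+S_m , \tag{2}
$$

$$
L_3=\tfrac12B\,\Box F+(\partial F\cdot\partial\chi^i)\,\Box\chi^i,\qquad F=F(\phi). \tag{3}
$$

Here $i=1,2,3$, $X=-\frac12(\partial\phi)^2$, $B=\partial\chi^i\cdot\partial\chi^i$, $Y^i=\partial\phi\cdot\partial\chi^i$, and

$$
P=P_0(\phi)+P_1(\phi)\,(X-\tfrac12)+\tfrac12P_2(\phi)\,(X-\tfrac12)^2 .
$$

The matter action $S_m$ describes perfect fluids or k-essence fields coupled only to the metric.

In terms of $\Psi^I=(F,\chi^i)$ we have $L_3=\frac12c_{IJK}\,\partial\Psi^I\cdot\partial\Psi^J\,\Box\Psi^K$, where $c_{IJK}$ is constant and totally symmetric, with $c_{Fij}=\delta_{ij}$. Thus (2) is a cubic multi-Galileon theory [23], of the class treated in [7].

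Write $\Phi^I=(\phi,\chi^i)$, denote covariant derivatives by Greek indices, and define

$$
V_\phi^{\mu\nu}=F'\chi^{i\mu}\chi^{i\nu},\qquad V_i^{\mu\nu}=F'(\phi^\mu\chi^{i\nu}+\phi^\nu\chi^{i\mu}).
$$

The stress tensor of $L_3$ has the usual cubic Galileon form,

$$
T^{(3)}_{\mu\nu}=-V_{I\mu\nu}\Box\Phi^I+2V_{I(\mu}{}^{\alpha}\Phi^I_{\nu)\alpha}-g_{\mu\nu}V_I^{\alpha\beta}\Phi^I_{\alpha\beta}. \tag{4}
$$

In (4), $F'\phi_{\mu\nu}$ is to be read as $F_{\mu\nu}$; the difference contains only first derivatives. After commuting derivatives, the scalar equations are

$$
\nabla_\mu(P_X\phi^\mu-f_2Y^i\chi^{i\mu})+F'(\chi^i_{\mu\nu}\chi^{i\mu\nu}-\Box\chi^i\Box\chi^i)+V_\phi^{\mu\nu}R_{\mu\nu}+P_\phi-\tfrac12f_1'B+\tfrac12f_2'Y^iY^i=0, \tag{5}
$$

$$
\nabla_\mu(f_1\chi^{i\mu}-f_2Y^i\phi^\mu)+2(F^{\mu\nu}\chi^i_{\mu\nu}-\Box F\,\Box\chi^i)+V_i^{\mu\nu}R_{\mu\nu}=0. \tag{6}
$$

We take the background

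$$
ds^2=-dt^2+a^2d\mathbf x^2,\qquad \phi=t,\qquad \chi^i=x^i, \tag{7}
$$

and set

$$
s=\frac{\dot F}{2a^2},\qquad m=\frac{f_1}{a^2},\qquad \kappa=\frac{f_2}{a^2},\qquad \gamma=H+s,\qquad w=\rho_m+p_m .
$$

Appendix A shows that this $\gamma$ multiplies the lapse in the momentum constraint, as in (1).

In an orthonormal frame the nonzero second derivatives are

$$
F_{00}=\ddot F,\qquad F_{jk}=-H\dot F\delta_{jk},\qquad \chi^i_{0j}=-H\delta_{ij}/a. \tag{8}
$$

Hence (4) contributes a density $-6Hs$ and a pressure $2\dot s+4Hs$. Einstein's equations become

$$
3H^2=P_1-P_0+\tfrac32m-6Hs+\rho_m,\qquad P_1=-2\dot\gamma+2Hs-m-w. \tag{9}
$$

Equation (6) holds by isotropy. Equation (5) then follows from (9), matter conservation and the Bianchi identity, because $\dot\phi\neq0$.

### B. The propagation speeds

Following [24], we eliminate the Ricci tensor from the scalar equations. By (4), on any solution,

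$$
R_{\mu\nu}=-\big(V_{J\mu\nu}-\tfrac12g_{\mu\nu}\,{\rm tr}V_J\big)\Box\Phi^J+2V_{J(\mu}{}^\alpha\Phi^J_{\nu)\alpha}+\dots,
$$

where the dots contain no second derivatives. After this substitution, (5) and (6) contain no second derivatives of the metric or of the matter fields.

The replacement $\delta\Phi^J_{\mu\nu}\to\xi_\mu\xi_\nu\delta\Phi^J$ gives their principal symbol, a symmetric $4\times4$ matrix $Z(\xi)=Z^0+Z^g$. The part $Z^0$ comes from the explicit second derivatives in (5) and (6). The Ricci terms give

$$
Z^g_{IJ}=-\xi^2\big(V_I\cdot V_J-\tfrac12{\rm tr}V_I\,{\rm tr}V_J\big)+2(V_I\xi)\cdot(V_J\xi). \tag{10}
$$

In harmonic gauge the symbol of $R_{\mu\nu}$ is $-\frac12\xi^2\delta g_{\mu\nu}$. The matter equations do not involve $\Phi^I$. The full symbol is therefore block triangular. **On every background, gravitational waves propagate on the light cone, matter keeps its own sound cones, and the other four modes obey $\det Z=0$.**

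On (7), take orthonormal components $\xi=(\omega,q,0,0)$. Use the variables $(\delta\phi,\,a\,\delta\chi^i)$ and divide (6) by $a$. With (8) we find

$$
\begin{aligned}
Z^0_{\phi\phi}&=(P_1-\kappa)q^2-(P_1+P_2)\omega^2,\qquad Z^0_{\phi1}=(\kappa+8Hs)\,\omega q,\\
Z^0_{ij}&=\big[(m+4\dot s+16Hs)q^2-(m+\kappa+12Hs)\omega^2\big]\delta_{ij}.
\end{aligned}
$$

In the orthonormal coframe $e^\mu$ we have $V_\phi=2s\,e^je^j$ and $V_i/a=2s(e^0e^i+e^ie^0)$. The nonzero entries of (10) are then

$$
Z^g_{\phi\phi}=14s^2q^2-6s^2\omega^2,\qquad Z^g_{\phi1}=-8s^2\omega q,\qquad Z^g_{22}=Z^g_{33}=8s^2q^2 .
$$

Adding the two parts gives

$$
Z=\begin{pmatrix}\mathcal F_\phi q^2-\mathcal G_\phi\omega^2&\mathcal C\,\omega q\\ \mathcal C\,\omega q&\mathcal F_Lq^2-\mathcal G_\chi\omega^2\end{pmatrix}\oplus\big(\mathcal F_Vq^2-\mathcal G_\chi\omega^2\big)\mathbb 1_2 , \tag{11}
$$

where

$$
\begin{aligned}
\mathcal G_\phi&=P_1+P_2+6s^2, & \mathcal F_\phi&=P_1-\kappa+14s^2,\\
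\mathcal G_\chi&=m+\kappa+12Hs, & \mathcal F_L&=m+4\dot s+16Hs,\\
\mathcal C&=\kappa+8Hs-8s^2, & \mathcal F_V&=\mathcal F_L+8s^2 .
\end{aligned} \tag{12}
$$

The first block describes two scalar modes and the second two transverse modes. Appendix A derives the same coefficients independently from the quadratic action.

A canonical scalar has $Z=q^2-\omega^2$. Accordingly we require that $Z$ be

- negative definite for $q=0$ (no ghost);
- positive definite for $\omega=0$ (no gradient instability);
- negative definite on null covectors (subluminality).

These conditions control all the speeds. As $\omega$ runs from $0$ to $q$, or from $0$ to $-q$, each of the four eigenvalues of $Z$ changes sign. This accounts for all eight roots of $\det Z$, so every speed is real and lies strictly between 0 and 1.

For (11) the conditions read

$$
\mathcal G_\phi>\mathcal F_\phi>0,\qquad \mathcal F_L>0,\qquad \mathcal G_\chi>\mathcal F_V,\qquad (\mathcal G_\phi-\mathcal F_\phi)(\mathcal G_\chi-\mathcal F_L)>\mathcal C^2 . \tag{13}
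$$

### C. The modified inequality

The background equations impose one relation on the stability coefficients. From (9) and (12),

$$
\mathcal F_\phi+\mathcal G_\chi+w=14s\gamma-2\dot\gamma . \tag{14}
$$

Where $\gamma\ne0$, this can be written as

$$
\frac1a\frac d{dt}\Big(\frac a\gamma\Big)=1-\frac{8s}\gamma+\frac{\mathcal F_\phi+\mathcal G_\chi+w}{2\gamma^2}. \tag{15}
$$

*Without the cubic coupling*, $s=0$, and stability with $w\ge0$ forces $\dot H<0$. This agrees with the known result for isotropic solids [25].

*With the cubic coupling*, the term $-8s/\gamma$ has no counterpart in (1). For $s$ and $\gamma$ positive, it allows $a/\gamma$ to stay positive throughout an infinite past.

| Fields | Necessary for stability (no matter) | Complete stable solution? |
|---|---|---|
| Homogeneous cubic Galileons [4,7] | $\dot\gamma<H\gamma-\gamma^2$ | No |
| Clock and solid, $L_3=0$ | $\dot H<0$ | No |
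| Clock and solid, $L_3\neq0$ | $\dot\gamma<H\gamma-\gamma^2+8s\gamma$ | Yes |

### D. Every expansion history can be realized

We fix the Lagrangian from the desired solution, as in [4,26].

**Theorem.** *Let $a(t)>0$ be smooth on $\mathbb R$. Let the matter, if present, be homogeneous and isotropic and solve its own equations in this metric. Then there are smooth functions $F,f_1,f_2,P_0,P_1,P_2$ for which (7) is an exact solution of (2), $\gamma>0$, and (13) holds at all times.*

*On each compact time interval, the four modes of $\Phi^I$ remain stable and strictly subluminal on every solution sufficiently close to (7) in $C^2$, whatever its symmetry.*

*Proof.* By (14),

$$
\mathcal F_\phi+\mathcal F_L+(\mathcal G_\chi-\mathcal F_V)=\mathcal N,\qquad \mathcal N\equiv6s^2+14Hs-2\dot s-2\dot H-w . \tag{16}
$$

So $\mathcal N>0$ is necessary for (13). We show that it is sufficient, and then that it can always be arranged.

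*Step 1: sufficiency.* Let $s(t)$ be smooth with $\mathcal N>0$. Write $\mathcal N=N_1+N_2+N_3$ with smooth positive terms.

Choose $m$ so that $\mathcal F_L=N_1$, and then $\kappa$ so that $\mathcal G_\chi=\mathcal F_V+N_2$. Define $P_1$ and $P_0$ by (9). Equation (16) now gives $\mathcal F_\phi=N_3$.

The function $P_2$ enters neither (9) nor any coefficient except $\mathcal G_\phi$. Choose it so that

$$
\mathcal G_\phi=\mathcal F_\phi+\mathcal N+\frac{\mathcal C^2}{8s^2+N_2}.
$$

Then all of (13) holds. Since $\phi=t$, the relations $F'=2a^2s$, $f_1=a^2m$ and $f_2=a^2\kappa$ define the remaining functions.

*Step 2: choice of $s$.* Take a continuous $M(t)>|H|$ so large that

$$
4s^2+14Hs-2\dot H-w>0\quad\text{whenever } s\ge M .
$$

Let $\psi$ be smooth, positive on $(-1,1)$ and zero elsewhere, with $\psi\le1$ and $|\dot\psi|\le1$. Set

$$
\frac1{s(t)}=\sum_{j\in\mathbb Z}d_j\,\psi(t-j),\qquad d_j=\frac12\min\Big\{1,\ \min_{|t-j|\le1}\frac1{M(t)}\Big\}.
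$$

At each time one or two terms are nonzero. Hence $s$ is smooth, $s\ge M$, and $|d(1/s)/dt|\le1$, which gives $\dot s\le s^2$. Therefore $\mathcal N>0$ and $\gamma=H+s>0$.

*Step 3: nearby solutions.* The matrix $Z$ depends continuously on $g_{\mu\nu}$, $\Phi^I$, $\Phi^I_\mu$ and $\Phi^I_{\mu\nu}$. The three definiteness conditions are strict and are imposed on compact sets of normalized covectors. They therefore persist under small changes of these fields. The root counting above used no symmetry of the background. ∎

If $H$, $\dot H$ and $w$ are bounded, a large constant $s$ suffices. With $N_j=\mathcal N/3$, all the $\mathcal G$'s and $\mathcal F$'s are then bounded above and bounded away from zero. The no-go is thus avoided without letting any of these coefficients tend to zero. The theorem covers bounces and cyclic histories as well as Genesis.

## III. Application to Genesis-inflation

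### A. An exact solution

We set $S_m=0$ and let $-\tau$ be conformal time, with $0<\tau<\infty$. Fix $0<\epsilon\le1/4$ and $H_0>0$, and take

$$
a^2=1+(H_0\tau)^{-2\nu},\qquad \gamma=\frac{\nu}{a\tau},\qquad \nu=\frac1{1-\epsilon}. \tag{17}
$$

Define $y=a^{-2}\in(0,1)$ and $\sigma=\gamma^2y$. Differentiation gives

$$
\begin{gathered}
H=\gamma(1-y),\qquad s=\gamma y,\qquad \dot\gamma=\gamma^2(y-\epsilon),\\
\dot s=\sigma(3y-2-\epsilon),\qquad \dot H=\gamma^2(1-y)(3y-\epsilon).
\end{gathered} \tag{18}
$$

At early times $a\to1$ and $H\propto(-t)^{-1-2\nu}$, which is a Genesis phase. The NEC is violated until $y=\epsilon/3$. At late times $-\dot H/H^2\to\epsilon$, which is power-law inflation. Cosmic time covers the whole real line and $a>1$, so the spacetime is causally geodesically complete. Its curvature is bounded.

We choose $F'=2\gamma$ and

$$
\begin{aligned}
f_1&=\gamma^2(4y-5+4\epsilon), & P_0&=-(3-2\epsilon)\gamma^2+\sigma\big(3y-\tfrac52+2\epsilon\big),\\
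f_2&=\gamma^2\big(\tfrac92+8y-4\epsilon\big), & P_1&=2\epsilon\gamma^2+\sigma(5-6y-4\epsilon),\\
&& P_2&=\sigma(14-16y+4\epsilon),
\end{aligned} \tag{19}
$$

with $\gamma$ and $y$ regarded as functions of $\phi=t$. These functions satisfy (9). The coefficients (12) become

$$
\begin{aligned}
\mathcal F_\phi&=2\epsilon\gamma^2+\tfrac12\sigma, & \mathcal G_\phi-\mathcal F_\phi&=\big(\tfrac{37}2-16y\big)\sigma, & \mathcal G_\chi&=\tfrac{23}2\sigma,\\
\mathcal F_L&=3\sigma, & \mathcal F_V&=(3+8y)\sigma, & \mathcal C&=\big(\tfrac{25}2-8y-4\epsilon\big)\sigma .
\end{aligned} \tag{20}
$$

The first three conditions in (13) are evident. For the last one,

$$
\frac{(\mathcal G_\phi-\mathcal F_\phi)(\mathcal G_\chi-\mathcal F_L)-\mathcal C^2}{\sigma^2}\ \ge\ \tfrac{17}2\big(\tfrac{37}2-16y\big)-\big(\tfrac{25}2-8y\big)^2=1+64y(1-y)>0 .
$$

The solution is therefore stable and subluminal at all times. The kinetic coefficient of the curvature perturbation is $\mathcal G_\phi/2\gamma^2=\epsilon+y(\frac{19}2-8y)$, which never falls below $\epsilon$.

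As $y\to0$ the solid dilutes and $P\simeq2\epsilon H^2X-(3-\epsilon)H^2$. This is an ordinary inflaton up to a redefinition of $\phi$.

The cubic coupling can also be removed at a finite time. For $y<\epsilon/3$, both $H$ and $s$ decrease. Any smooth continuation with $H>0$, $\dot H<0$ and $s$ decreasing to zero keeps $\mathcal N>0$. Step 1 of the proof then gives a stable continuation, which may include the end of inflation.

### B. The primordial perturbations

Let $\zeta$ be the curvature perturbation on slices of uniform $\phi$, and let $e=\partial_i\delta\chi^i$. Their Hamiltonian (A5) is regular for all $k$ and $t$, since its only denominators are $\mathcal G_\phi$ and $\mathcal G_\chi$.

*Homogeneous perturbations during Genesis.* At $k=0$, the volume perturbation $\zeta_0=\zeta-e/3$ decouples from the shear $e$; see (A7). In the limit $y\to1$ we have $H=0$, $s=\gamma=\nu/\tau$ and $\dot s=(1-\epsilon)s^2$. The coefficients in (A7) become

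$$
\Sigma=-(\tfrac32-\epsilon)s^2,\quad n=-(1-4\epsilon)s^2,\quad \ell=-(5-8\epsilon)s^2,\quad m_T^2=(2+4\epsilon)s^2 .
$$

Eliminating the lapse and integrating by parts, we obtain

$$
\ddot e+m_T^2e=0,\qquad \ddot\zeta_0+m_0^2\zeta_0=0, \tag{21}
$$

$$
m_0^2=\frac{\frac12\ell\Sigma+\frac32(1-\epsilon)ns^2-\frac34n^2}{\Sigma+3s^2}=\frac{3+10\epsilon-28\epsilon^2}{3+2\epsilon}\,s^2\ \ge\ s^2 .
$$

Each mass squared has the form $c/\tau^2$ with $c>1$. Every solution is a combination of $\tau^{1/2\pm i\sqrt{c-1/4}}$. Volume and shear perturbations therefore both decay as $(-t)^{1/2}$ during Genesis. The idea of controlling anisotropy with a graviton mass appears in [27].

*The large-scale cutoff.* Let $Q=(\zeta,e)$, with canonical momenta $\Pi$. Define $U=(\tau^{-1/2}Q,\ \tau^{1/2}\Pi)$ and $z=k\tau$. By (17)–(20) and (A5),

$$
\tau\frac{dU}{d\tau}=\mathsf M(z^2,y)\,U , \tag{22}
$$

where $\mathsf M$ is polynomial in $z^2$ and smooth for $0<y\le1$. We follow a mode with small $k$ through three stages.

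1. For $z\gg1$ the Hamiltonian takes the positive form (A6). Its two frequencies are distinct because $\mathcal C\ne0$, and we take the adiabatic vacuum. As $k\to0$, $y\to1$ uniformly for $z\ge1$. The normalized modes at $z=1$ then tend to those of the $k$-independent system $\mathsf M(z^2,1)$, so $U=O(1)$ there.

2. By (21), $\mathsf M(0,1)$ is diagonalizable with imaginary eigenvalues. For $H_0^{-1}\le\tau\le k^{-1}$,
$$
\mathsf M(z^2,y)-\mathsf M(0,1)=O(k^2\tau^2)+O\big((H_0\tau)^{-2\nu}\big).
$$
The integral of this bound over $d\tau/\tau$ is bounded uniformly in $k$. Grönwall's inequality gives $U=O(1)$ at $\tau=H_0^{-1}$.

3. For $\tau<H_0^{-1}$, put $\hat\Pi=\Pi/(a^2\gamma)$. Since $\gamma\propto a^{-\epsilon}$ asymptotically, (A5) shows that $dQ/d\ln a$ and $d\hat\Pi/d\ln a+(2-\epsilon)\hat\Pi$ are both $O(a^{2\epsilon-1})(|Q|+|\hat\Pi|)$, uniformly for bounded $k$. The factor $a^{2\epsilon-1}$ is integrable in $\ln a$. Hence every mode freezes, and its amplification is bounded uniformly as $k\to0$.

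The same three steps apply to the tensor modes (A8), whose long-wavelength equation is the first of (21). Summing over the vacuum modes, the final spectra obey

$$
P_{\mathcal R}=\frac{k^3}{2\pi^2}\sum|\zeta_k|^2=O(k^3),\qquad P_T=O(k^3)\qquad(k\to0). \tag{23}
$$

This cutoff is steeper than the $k^2$ cutoff found in [10].

## IV. The remaining restriction on $\gamma$

Suppose $w\ge0$. By (14), stability implies

$$
\dot\gamma<7s\gamma .
$$

Thus $\gamma$ can cross zero only downward. A stable history that ends in ordinary expansion must have $\gamma>0$ at all earlier times. Our solutions belong to the case "$\gamma>0$ throughout" of [10], with the solid replacing the $R^{(3)}\delta g^{00}$ operator.

The cubic coupling cannot be absent in the far past. If $s\le0$ there, (15) implies (1), and positivity of $a/\gamma$ forces $\int_{-\infty}a\,dt$ to converge.

Its decay rate is also limited. If $H\ge0$, then $s\le\gamma$ and $d(1/\gamma)/dt>-7$, so $\gamma>1/(7|t|+{\rm const})$ at early times. In a Genesis phase with $|t|H\to0$, the coupling $s$ therefore cannot fall faster than $1/|t|$. The solution (17) attains this rate.

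## V. Conclusion

The no-go theorem for cubic Galileons depends on the homogeneity of the individual fields. Homogeneity and isotropy of the spacetime are not enough. With three fields in a solid configuration, the stability inequality gains the term $8s\gamma$, and every flat expansion history can be made stable and subluminal. This is achieved in Einstein gravity with second-order equations. Gravitational waves are exactly luminal on all backgrounds, and luminal matter does not produce the superluminality found beyond Horndeski.

The price is three additional fields. For an arbitrary $a(t)$, the theorem does not exclude Jeans-type growth at long wavelengths; for the explicit Genesis-inflation model, the long-wavelength scalar and tensor modes are controlled in Sec. III B. We have not computed the strong-coupling scale or studied nonlinear stability.

## Appendix A: The quadratic action

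Up to a divergence, $L_3=F^\mu(\chi^i_\mu\Box\chi^i-\chi^i_{\mu\nu}\chi^{i\nu})$. Use the gauge $\phi=t$, with lapse $N$, shift $N^j$, spatial metric $h_{jk}$ and extrinsic curvature $K_{jk}$. Define $\chi_n=(\dot\chi-N^j\partial_j\chi)/N$.

The mixed and spatial projections of $\chi_{\mu\nu}$ are $D_j\chi_n-K_{jk}D^k\chi$ and $D_jD_k\chi-K_{jk}\chi_n$. The normal-normal projection cancels in $L_3$. A spatial integration by parts gives

$$
\sqrt{-g}\,L_3\simeq\sqrt h\,\dot F\big[K\chi^i_n\chi^i_n-K^{jk}\partial_j\chi^i\partial_k\chi^i-2\chi^i_nD^2\chi^i\big]. \tag{A1}
$$

We set $S_m=0$ below.

*Scalar modes.* Let the perturbations depend on $(t,x)$, and write $\partial=\partial_x$. Take

$$
N=1+\alpha,\qquad N^x=\beta,\qquad h_{jk}=\mathsf a^2\delta_{jk},\qquad \mathsf a=ae^\zeta,\qquad \chi^1=x+\pi .
$$

With $\theta=H+\dot\zeta-\beta\,\partial\zeta$, the Lagrangian through second order is

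$$
\begin{aligned}
L={}&\frac{\mathsf a^3}N(2\theta\,\partial\beta-3\theta^2)-N\mathsf a\big[2\partial^2\zeta+(\partial\zeta)^2\big]+N\mathsf a^3P-\tfrac12f_1N\mathsf a\big[(1+\partial\pi)^2+2\big]\\
&-\frac{\dot F\mathsf a}N\big[(\theta-\partial\beta)(1+\partial\pi)^2+2\theta\big]-2\dot Fa(\dot\pi-\beta)(\partial\zeta+\partial^2\pi)+\tfrac12a^5\mathcal G_\chi(\dot\pi-\beta)^2 .
\end{aligned} \tag{A2}
$$

Expand, integrate by parts and use (9). For a real Fourier mode, with $e=\partial\pi$, $b=\partial\beta$ and $q=k/a$, the result is

$$
\begin{aligned}
\frac{L}{a^3}={}&-3\dot\zeta^2+6\gamma\alpha\dot\zeta+\Sigma\alpha^2+q^2(\zeta^2+2\alpha\zeta)+2b\,(\dot\zeta-\gamma\alpha-4s\zeta)\\
&+\frac{\mathcal G_\chi}{2q^2}(\dot e-b)^2-8se\dot\zeta+n\alpha(3\zeta-e)-\mathcal F_L\big(\zeta e+\tfrac12e^2\big)+\tfrac32\ell\zeta^2,
\end{aligned} \tag{A3}
$$

where

$$
\Sigma=\tfrac12\mathcal G_\phi-3\gamma^2,\qquad n=m-4Hs,\qquad \ell=m-4\dot s-8Hs . \tag{A4}
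$$

The term $-4s\zeta$ in the momentum constraint is the origin of the new term in (15). For homogeneous fields it is forbidden, because a constant $\zeta$ is then a rescaling of the coordinates.

Write the canonical momenta as $\Pi=a^3(p_\zeta,p_e)$, and set $u=p_\zeta+8se$ and $v=p_e+8s\zeta$. After the Legendre transformation, $\alpha$ and $b$ appear algebraically, with quadratic part $-\frac12\mathcal G_\phi\alpha^2-\frac13b^2$. Eliminating them gives

$$
\frac{\mathcal H}{a^3}=\frac{\big[\gamma u-2q^2\zeta-n(3\zeta-e)\big]^2}{2\mathcal G_\phi}+\frac{q^2p_e^2}{2\mathcal G_\chi}+\frac{uv}2+\frac{3v^2}4-q^2\zeta^2+\mathcal F_L\big(\zeta e+\tfrac12e^2\big)-\tfrac32\ell\zeta^2 . \tag{A5}
$$

For large $q$, make the canonical shift $p_\zeta=\tilde p+2q^2\zeta/\gamma$. It adds $k^2\zeta^2\,d(a/\gamma)/dt$ to $\mathcal H$. Count $\zeta$ and $p_e$ as $O(1)$, and $\tilde p$ and $e$ as $O(q)$. Using (15), the leading terms are

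$$
\frac{\mathcal H}{a^3}\simeq\frac{\big[\gamma\tilde p+(8s\gamma+n)e\big]^2}{2\mathcal G_\phi}+\frac{q^2}{2\mathcal G_\chi}\Big(p_e+\frac{\mathcal G_\chi}\gamma\zeta\Big)^2+\frac{\mathcal F_\phi}{2\gamma^2}q^2\zeta^2+\frac{\mathcal F_L}2e^2 . \tag{A6}
$$

This is positive definite under (13). Since $\mathcal G_\chi-8s\gamma-n=\mathcal C$, its speeds satisfy

$$
(\mathcal G_\phi c_s^2-\mathcal F_\phi)(\mathcal G_\chi c_s^2-\mathcal F_L)=\mathcal C^2c_s^2,
$$

in agreement with (11).

At $q=0$, (A3) enforces $b=\dot e$. With $\zeta_0=\zeta-e/3$ it reduces to

$$
\frac L{a^3}=-3\dot\zeta_0^2+6\gamma\alpha\dot\zeta_0+\Sigma\alpha^2+3n\alpha\zeta_0+\tfrac32\ell\zeta_0^2+\tfrac13\big(\dot e^2-m_T^2e^2\big), \tag{A7}
$$

where $m_T^2=2m+4\dot s+20Hs$.

*Tensor modes.* For $h_{jk}=a^2(\exp E)_{jk}$, with $E_{jk}$ transverse and traceless,

$$
L=\frac{a^3}8\big[\dot E_{jk}^2-(q^2+m_T^2)E_{jk}^2\big]. \tag{A8}
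$$

*Vector modes.* For $N^y=\beta(t,x)$ and $\delta\chi^2=\pi(t,x)$,

$$
L=a^3\Big[\tfrac14(\partial\beta-4s\,\partial\pi)^2+\tfrac12a^2\mathcal G_\chi(\dot\pi-\beta)^2-\tfrac12\mathcal F_V(\partial\pi)^2\Big].
$$

Eliminating $\beta$ leaves

$$
L=\frac{a^3k^2}2\Big[\frac{\mathcal G_\chi}{q^2+2\mathcal G_\chi}(\dot\pi-4s\pi)^2-\mathcal F_V\pi^2\Big]. \tag{A9}
$$

The kinetic term is positive for every $k\neq0$. At large $q$ the squared speed is $\mathcal F_V/\mathcal G_\chi$, as in (11). As $q\to0$, (A7), (A8) and (A9) give the same shear mass $m_T$, as isotropy requires.
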